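\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rips}{\mathcal{R}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dis}{dis}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stability of Rips filtrations for asymmetric functions by shortening words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The persistent homology of the Rips filtration is stable with respect to the
Gromov--Hausdorff distance. Turner extended this filtration to arbitrary functions
$f:X\times X\to\R$ in four ways, and proved each of them stable with respect to the
correspondence distortion distance. We give a simpler, self-contained proof. It needs
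no prism operator, homotopy invariance theorem or acyclic carriers, and its only
homological calculation is the boundary of a cone. One lemma covers all four
constructions, for arbitrary sets and functions and with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

At scale $t$, the Rips complex of a metric space has a simplex for each finite set of
diameter at most $t$. As $t$ grows, the homology groups of these complexes form a
persistence module. This is a useful summary of data because it is stable: the
interleaving distance between two such modules is at most twice the Gromov--Hausdorff
distance between the spaces \cite{CCGMO}. Chazal, de Silva and Oudot \cite{CSO} showed
that the metric may be replaced by a symmetric function.

Travel times and distances in directed networks are seldom symmetric. For an arbitrary
function $f:X\times X\to\R$, Turner \cite{Turner} introduced four persistence modules.
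The first is the Rips homology of a symmetrisation $\sym_a(f)$. The second is the
homology of the directed Rips filtration, whose cells are ordered tuples. The third and
fourth come from the directed graphs given by the sublevel sets of $f$, through their
strongly connected components and their path preorders. Her main result is the following.

\begin{theorem*}[Turner]
Let $(X,f)$ and $(Y,g)$ be set-function pairs. Let $P^X$ and $P^Y$ be their persistence
modules under any one of the four constructions, in any homology dimension. Then
\[ d_{int}(P^X,P^Y)\le 2\,d_{CD}((X,f),(Y,g)). \]
\end{theorem*}

We prove this as Theorems \ref{thm:dir}, \ref{thm:sym} and \ref{thm:graphs}, with no
finiteness or tameness assumptions. The central case is the directed Rips filtration
\cite[Theorem 21]{Turner}. The one difficulty is to show that adding copies of vertices
does not change homology. We regard a tuple as a word, and call the part starting at its
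first copied vertex its tail. In a cycle, whatever stands in front of a longest tail is
again a cycle. Coning off that smaller cycle removes the tail and leaves only shorter
ones, so eventually no copies remain.

\subsection{Related other works}

The argument of \cite{CSO} for symmetric functions rests on contiguity of simplicial
maps. In the directed case, Turner pulls both functions back to a correspondence and
proves that this preserves homology by means of a prism operator
\cite[Proposition 20]{Turner}. She treats symmetrisation by quoting \cite{CSO}, and
strongly connected components by a separate argument. M\'emoli \cite{Memoli} uses
pullbacks for finite simplicial filtrations, where he appeals to Quillen's Theorem A.
The closest later proof is that of Blaser, Brun, Gardaa and Salbu
\cite[Section 5]{BBGS}. They recover directed Rips stability for finite networks, within
a more general theory, by showing that surjections induce homotopy equivalences of
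simplicial sets. Related stability theorems have been proved by turning a correspondence
into a pair of maps \cite{CM,MS}, and through homotopy invariance for closure spaces and
path complexes \cite{BM,KK}.

The strategy of pulling back to a common set is taken from \cite{Turner,Memoli}, and
Definition \ref{def:delta} is the ordered form of the $\epsilon$-simplicial
correspondences of \cite{CSO}. What we contribute is the proof of Lemma \ref{lem:tail}
and its use for all four constructions. Its ingredients have precedents. Kerz
\cite{Kerz} studies the complex of injective words by grouping the terms of a cycle
according to the position of a letter and filling in the resulting smaller cycles.
Removing a vertex whose link is a cone is the strong collapse of Barmak and Minian
\cite{BarMin}. No result from any of these papers is used below.

\section{Set-function pairs and the correspondence distortion distance}

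A \emph{set-function pair} $(X,f)$ is a non-empty set $X$ with any function
$f:X\times X\to\R$. A \emph{correspondence} between $X$ and $Y$ is a subset
$\M\subset X\times Y$ that projects onto both factors.

\begin{definition}
The \emph{distortion} of a correspondence $\M$ between $(X,f)$ and $(Y,g)$ is
\[ \dis(\M)=\sup_{(x,y),(x',y')\in\M}|f(x,x')-g(y,y')|, \]
and the \emph{correspondence distortion distance} is
$d_{CD}((X,f),(Y,g))=\frac12\inf_\M\dis(\M)$.
\end{definition}

For metric spaces this is the Gromov--Hausdorff distance.

\section{Background on persistence modules}\label{sec:background}

Fix a field $\F$. A \emph{persistence module} $P$ consists of vector spaces $P_t$,
$t\in\R$, and transition maps $P_s\to P_t$, $s\le t$, which respect identities and
composition. A \emph{filtration} is an increasing family of complexes $\{K_t\}$. Its
$k$th homology is a persistence module.

\begin{definition}
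Modules $P$ and $Q$ are \emph{$\delta$-interleaved} if there are linear maps
$P_t\to Q_{t+\delta}$ and $Q_t\to P_{t+\delta}$ that commute with the transition maps,
and whose composites $P_t\to P_{t+2\delta}$ and $Q_t\to Q_{t+2\delta}$ are transition
maps. The infimum of such $\delta\ge0$ is the \emph{interleaving distance}
$d_{int}(P,Q)$.
\end{definition}

If two filtrations satisfy $K_t\subset L_{t+\delta}$ and $L_t\subset K_{t+\delta}$ for
all $t$, then their homology modules are $\delta$-interleaved, since every map involved
is induced by an inclusion. Interleavings restrict to $t\ge0$, so our results also apply
to modules indexed by $[0,\infty)$.

To prove the main theorem it suffices to produce a $\delta$-interleaving from each
correspondence of finite distortion $\delta$, and then take the infimum.

\section{Persistent homology of ordered tuple complexes}

We write ordered tuples of elements of $X$ as words over $X$. Letters may repeat, and
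$|w|$ is the number of letters in $w$.

\begin{definition}
An \emph{ordered tuple complex} (\emph{OT-complex}) over $X$ is a set $K$ of non-empty
words that contains every non-empty subsequence of each of its words. It is
\emph{closed under adjacent repeats} if doubling a letter of a word of $K$ always gives
a word of $K$. Its homology is that of the spaces $C_k(K)$, with basis the words of $K$
of length $k+1$, under the boundary
\[ \partial(x_0\cdots x_k)=\sum_i(-1)^i\,x_0\cdots\widehat{x_i}\cdots x_k. \]
\end{definition}

In calculations we allow the empty word. It is the boundary of a single letter, has
boundary zero, and is discarded in $C_*(K)$. Concatenation, extended bilinearly, then
satisfies
\begin{equation}\label{eq:product}
\partial(uv)=(\partial u)v+(-1)^{|u|}u\,\partial v .
\end{equation}
A map of sets acts on words letter by letter.

\begin{lemma}\label{lem:tail}
Let $K$ be an OT-complex over $X$ that is closed under adjacent repeats. Let
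$Z\supset X$, let $p:Z\to X$ be the identity on $X$, and let $K'$ be the OT-complex of
words $w$ over $Z$ with $p(w)\in K$. Then the inclusion $K\subset K'$ induces
isomorphisms on homology.
\end{lemma}

\begin{proof}
We show that if $c\in C_k(K')$ and $\partial c$ is a chain of $K$, then subtracting a
boundary from $c$ gives a chain of $K$. Taking $c$ to be a cycle proves surjectivity,
and taking $c$ to bound a given cycle of $K$ proves injectivity.

The \emph{tail} of a word is its final segment starting at the first letter outside $X$,
and is empty if there is no such letter. We induct on the greatest length $n$ of a tail
in $c$. If $n=0$ then $c$ is a chain of $K$. Otherwise write $\equiv$ for equality
modulo words with tails shorter than $n$, and collect terms:
\[ c\equiv\sum_v a_v\,v . \]
Here $v$ runs over the distinct tails of length $n$ in $c$, and $a_v$ is a combination
of words $u$ over $X$, of length $m=k+1-n\geq 0$, with $uv\in K'$. Deleting a letter
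before the tail preserves the tail, and deleting a letter in the tail shortens it. Hence
$0\equiv\partial c\equiv\sum_v(\partial a_v)v$, and so $\partial a_v=0$ for every $v$.

Let $x_v\in X$ be the image under $p$ of the first letter of $v$, and put
\[ b=(-1)^m\sum_v a_v\,x_v\,v . \]
This is a chain of $K'$, because $p(ux_vv)$ is $p(uv)$ with one letter doubled. Since
$\partial a_v=0$, equation \eqref{eq:product} gives $\partial(a_vx_v)=(-1)^ma_v$, and so
\[ \partial b\equiv(-1)^m\sum_v\partial(a_vx_v)\,v=\sum_v a_v\,v\equiv c . \]
Thus $c-\partial b$ has the same boundary as $c$ and has only tails shorter than $n$.
The induction hypothesis finishes the proof.
\end{proof}

\subsection{Stability of the directed Rips persistence modules}

\begin{definition}\label{def:delta}
Let $\{K_t\}$ and $\{L_t\}$ be filtrations of OT-complexes over $X$ and $Y$. A
correspondence $\M\subset X\times Y$ is a \emph{$\delta$-correspondence} between them
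if, for all $t$ and all $(x_0,y_0),\dots,(x_k,y_k)\in\M$,
\[
x_0\cdots x_k\in K_t\implies y_0\cdots y_k\in L_{t+\delta},
\qquad
y_0\cdots y_k\in L_t\implies x_0\cdots x_k\in K_{t+\delta}.
\]
\end{definition}

\begin{proposition}\label{prop:interleave}
Suppose all $K_t$ and $L_t$ are closed under adjacent repeats. If there is a
$\delta$-correspondence $\M$ between $\{K_t\}$ and $\{L_t\}$, then their $k$th homology
modules are $\delta$-interleaved for every $k$.
\end{proposition}

\begin{proof}
Let $Z=X\sqcup Y$. By choosing a partner in $\M$ for each point, we extend the identity
maps of $X$ and $Y$ to maps $p:Z\to X$ and $q:Z\to Y$ with $(p(z),q(z))\in\M$ for all
$z$. Define filtrations over $Z$ by
\[ K'_t=\{w:p(w)\in K_t\},\qquad L'_t=\{w:q(w)\in L_t\}. \]
By hypothesis $K'_t\subset L'_{t+\delta}$ and $L'_t\subset K'_{t+\delta}$, so their
homology modules are $\delta$-interleaved. By Lemma \ref{lem:tail}, the inclusions
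$K_t\subset K'_t$ and $L_t\subset L'_t$ identify these modules with those of $\{K_t\}$
and $\{L_t\}$.
\end{proof}

\begin{definition}
The \emph{directed Rips complex} $\Rips^{dir}(X,f)_t$ consists of the words
$x_0\cdots x_k$ with $f(x_i,x_j)\le t$ for all $i\le j$. The homology modules of this
filtration are the \emph{directed Rips persistence modules}.
\end{definition}

\begin{theorem}\label{thm:dir}
The $k$th directed Rips persistence modules of $(X,f)$ and $(Y,g)$ satisfy
$d_{int}(P^X,P^Y)\le2d_{CD}((X,f),(Y,g))$.
\end{theorem}

\begin{proof}
The complexes are closed under adjacent repeats because the defining condition includes
$i=j$. If $\dis(\M)=\delta<\infty$, then $|f(x_i,x_j)-g(y_i,y_j)|\le\delta$ whenever
$(x_i,y_i),(x_j,y_j)\in\M$. So $\M$ is a $\delta$-correspondence and Proposition
\ref{prop:interleave} applies.
\end{proof}

\subsection{Comparison to the prism argument}

The usual way to obtain Lemma \ref{lem:tail} is to make $p$ a chain map and compare it
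with the identity using
\[ \Pi(z_0\cdots z_k)=\sum_i(-1)^i\,z_0\cdots z_i\,p(z_i)\cdots p(z_k). \]
One checks that these mixed words lie in $K'$, and that the $2(k+1)^2$ signed terms of
$(\partial\Pi+\Pi\partial)(z_0\cdots z_k)$ cancel down to two. Proofs that quote
homotopy invariance of homology delegate this calculation to the quoted theorem.

The proof above avoids the calculation altogether. Each step inserts one letter into a
word, and the faces that a prism would have to pair off are simply left to the
induction. The saving comes from asking for less: we prove an isomorphism on homology,
which is all that stability needs, and construct no homotopy equivalence.

\section{Rips filtrations of symmetrised functions}

\begin{definition}
For symmetric $f$, the \emph{Rips complex} $\Rips(X,f)_t$ is the simplicial complex of
finite non-empty sets $\sigma\subset X$ with $f(x,x')\le t$ for all $x,x'\in\sigma$,
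including $x=x'$. For any $f$ and any $a\in[0,1]$, put
\[ \sym_a(f)(x,x')=a\min\{f(x,x'),f(x',x)\}+(1-a)\max\{f(x,x'),f(x',x)\}. \]
\end{definition}

Lemma \ref{lem:tail} and Proposition \ref{prop:interleave} hold for simplicial homology
with the same proofs. Say that a word belongs to a simplicial complex if its set of
letters does, so that closure under adjacent repeats is automatic. As a chain, read a
word as an oriented simplex, or as zero if it repeats a letter. Concatenation is then
the exterior product, and \eqref{eq:product} still holds. In Lemma \ref{lem:tail}, order
$Z$ linearly with $X$ first and use the strictly increasing words as a basis. Then
$ux_vv$ is zero or, up to sign, a basis word with the same tail $v$. Nothing else changes.

\begin{theorem}\label{thm:sym}
The $k$th homology modules of $\{\Rips(X,\sym_a(f))_t\}$ and $\{\Rips(Y,\sym_a(g))_t\}$
satisfy
\[ d_{int}(P^X,P^Y)\le 2d_{CD}((X,\sym_a(f)),(Y,\sym_a(g)))\le2d_{CD}((X,f),(Y,g)). \]
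\end{theorem}

\begin{proof}
A correspondence of distortion $\delta$ between two symmetric functions is a
$\delta$-correspondence between their Rips filtrations, which gives the first
inequality. The expression $a\min\{r,s\}+(1-a)\max\{r,s\}$ is non-decreasing in $r$ and
$s$, and grows by $\delta$ when both do. So symmetrising cannot increase the distortion
of a correspondence, which gives the second.
\end{proof}

\section{Strongly connected components and preorder homology}

\begin{definition}
The directed graph $D(X,f)_t$ has vertex set $\{x:f(x,x)\le t\}$, with an arrow
$x\to x'$ between vertices whenever $f(x,x')\le t$. Write $x\le_tx'$ if $x$ and $x'$ are
vertices and there is a directed path from $x$ to $x'$. Define
\begin{align*}
\mathcal O(X,f)_t&=\{x_0\cdots x_k: x_i\le_tx_j\text{ for all }i\le j\},\\
\mathcal S(X,f)_t&=\{x_0\cdots x_k: x_i\le_tx_j\text{ for all }i,j\}.
\end{align*}
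The \emph{preorder persistence modules} are the homology modules of
$\{\mathcal O(X,f)_t\}$. The \emph{strongly connected components module} has at level
$t$ the vector space with basis the strongly connected components of $D(X,f)_t$. Its
transition maps send each component to the one that contains it.
\end{definition}

The group $H_0(\mathcal S(X,f)_t)$ is the span of the vertices modulo the differences
$x-x'$ with $x\le_tx'\le_tx$. So the strongly connected components module is the
dimension $0$ homology module of $\{\mathcal S(X,f)_t\}$.

\begin{theorem}\label{thm:graphs}
The $k$th preorder persistence modules of $(X,f)$ and $(Y,g)$, and also their strongly
connected components modules, satisfy $d_{int}(P^X,P^Y)\le2d_{CD}((X,f),(Y,g))$.
\end{theorem}

\begin{proof}
Let $\dis(\M)=\delta<\infty$, let $(x,y),(x',y')\in\M$, and suppose $x\le_tx'$. Every
vertex has a loop, so there is a path $x=x_0\to\dots\to x_r=x'$ with $r\ge1$. Choose
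$y_i$ with $(x_i,y_i)\in\M$, taking $y_0=y$ and $y_r=y'$. All the values $g(y_i,y_i)$
and $g(y_i,y_{i+1})$ are at most $t+\delta$, so $y\le_{t+\delta}y'$. The same holds with
$X$ and $Y$ exchanged. Hence $\M$ is a $\delta$-correspondence for both $\mathcal O$ and
$\mathcal S$. Both are closed under adjacent repeats, so Proposition
\ref{prop:interleave} applies.
\end{proof}

The constant $2$ is optimal for all four constructions. Take one-point sets with $f=0$
and $g=1$, so that $d_{CD}=\frac12$. In dimension $0$ each construction gives the
interval modules $[0,\infty)$ and $[1,\infty)$, which are at interleaving distance $1$.
In particular, the factor $2$ omitted from the statement of \cite[Theorem 27]{Turner} in
the arXiv version is necessary. The proof given there does conclude with that factor.

\section{Future directions}

Repeated letters enter the proof of Lemma \ref{lem:tail} only in making the words in
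front of each tail into a cone. When repeats are forbidden, stability fails
\cite[Section 5.2]{Turner}. It would be interesting to know whether sorting words by
their tails can measure the size of that failure.

\end{document}
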